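\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\begin{document}

\title{Birefringence and Causal Structure in Nonlinear Electrodynamics
without Lorentz Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all Lagrangians $L(F_{\mu\nu})$ whose polarizations share a single
Lorentzian light cone in every constant background. The result holds in every
dimension $D\geq4$ and assumes no Lorentz invariance, background metric or
analyticity. The theories form one explicit family with $D^2+1$ parameters.
We also prove that its only members with a limiting speed are the Maxwell and
Born--Infeld theories.
\end{abstract}

\section{Introduction}

Light does not scatter light in Maxwell theory, but it does so in material
media, in the vacuum of quantum electrodynamics \cite{HE} and in open string
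theory \cite{FT}. A strong field then acts on weak waves as an optical medium,
and this medium is usually birefringent. The Born--Infeld theory \cite{BI} is
the best known exception.

Boillat \cite{Boillat} and Pleba\'nski \cite{Pleb} showed that it is the only
nonlinear exception with a Maxwell limit among the Lagrangians $L(S,P)$, where
$S=\frac12(\mathbf E^2-\mathbf B^2)$ and $P=\mathbf E\cdot\mathbf B$. De Melo,
Medeiros and Pompeia \cite{MMP} studied the analytic case by power series, and
showed that both effective metrics are conformal to Minkowski only for the
linear theory. Russo and Townsend \cite{RT} removed the weak-field assumption.
Their list of nonlinear $L(S,P)$ consists of Born--Infeld, reverse
Born--Infeld and Pleba\'nski's $S/P$. Three degenerate limits, which have no
unconstrained Lagrangian, appear in the Hamiltonian formulation \cite{RT,MRT}.

All these works assume four dimensions and Lorentz invariance, which reduce the
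Lagrangian problem to two equations in two variables. Without Lorentz
invariance, the results known to us are either linear or perturbative. A linear
four-dimensional Lagrangian medium with one light cone is described by a
metric, a scale and an axion term \cite{LH,FB,Dahl}. Noncommutative
electrodynamics is not birefringent to first order in the noncommutativity
\cite{GJPP,Cai}, and Guralnik, Jackiw, Pi and Polychronakos noticed that this
property fixes the ratio of its two cubic couplings \cite{GJPP}.

Here we solve the problem for an arbitrary smooth function of the $D(D-1)/2$
components of the field strength $F$, for all $D\geq4$. Up to a sign, a
constant shift of $F$ and terms that do not enter the field equations, the
Lagrangians without birefringence are exactly
\begin{equation}
L=\frac1\beta\left[\sqrt{\det(1+F\theta_0)}
-\sqrt{\det\bigl(1+F\theta_0+\sqrt\beta\,FG_0\bigr)}\,\right].
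\label{main}
\end{equation}
The constants are a Lorentzian metric $G_0^{\mu\nu}$, an antisymmetric matrix
$\theta_0^{\mu\nu}$ and a real number $\beta$, with $\beta=0$ understood as a
limit. Two consequences follow. Imposing Lorentz invariance extends the
Lagrangian list of \cite{RT} to every dimension. Imposing instead a bound on
the speed of light, independent of the background, leaves only Maxwell and
Born--Infeld. Lorentz invariance, a hypothesis of the classical uniqueness
theorem, then becomes a conclusion.

The expressions in (\ref{main}) have appeared before. For $\beta>0$ the second
term is the Born--Infeld Lagrangian in the open string variables of Seiberg and
Witten \cite{SW}. The case $\beta=0$ is Yang's commutative form of the
noncommutative Maxwell action \cite{Yang}. It is also known that Born--Infeld
waves follow the open string metric, whose cone never lies outside the closed
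string cone \cite{GH}. What we add are the converse statements: there are no
other theories without birefringence, and none but Maxwell and Born--Infeld has
a limiting speed.

Section \ref{metric} defines the effective metric. Section \ref{conformal}
determines how it can vary with the background and treats the case of a fixed
cone. The classification is obtained in section \ref{biref} and the causal
structure is analyzed in section \ref{causal}. Section \ref{final} contains
final remarks, and an algebraic step is proved in the appendix.

\section{Wave propagation and the effective metric\label{metric}}

Space-time is $\mathbb R^D$, $D\geq4$, and carries no metric. The field
strength $F=dA$ is an antisymmetric matrix with lower indices. Matrices with
upper indices are bilinear forms on covectors, $G(k,a)=k^TGa$. We write $k(v)$
for the value of a covector on a vector, $k\wedge a=ka^T-ak^T$, and
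$\partial_f$ for the derivative with respect to $F$ along a constant two-form
$f$. Lorentzian means signature $(-,+,\dots,+)$. The Lagrangian is a smooth
real function on a connected open set $U$ of field strengths.

Define
\begin{equation}
R_k(a,b)=\partial_{k\wedge a}\,\partial_{k\wedge b}L
=R^{\mu\rho|\nu\sigma}(F)\,k_\mu k_\rho\,a_\nu b_\sigma ,
\end{equation}
with coefficients symmetric in $\mu,\rho$. The Euler--Lagrange equations are
$R^{\mu\rho|\nu\sigma}\partial_\mu\partial_\rho A_\sigma=0$. We call a
Lagrangian \emph{null} if $R\equiv0$. Examples are the constants and the
components of $F$ and $F\wedge F$. Lagrangians with the same $R$ differ by a
null one and have identical field equations.

A weak wave $a\,e^{ikx}$ on a constant background satisfies $R_k(a,\cdot)=0$.
The solution $a=k$ is pure gauge, and the solutions modulo $k$ are the
polarizations. We say that $L$ has \emph{no birefringence} if, for each
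$F\in U$,
\begin{enumerate}
\item[(i)] there is a Lorentzian form $Q$ such that every nonzero $Q$-null
covector carries at least $D-2$ independent polarizations;
\item[(ii)] some nonzero covector carries no polarization.
\end{enumerate}
Condition (ii) only excludes a dispersion relation that vanishes identically.

We show in the appendix that (i) and (ii) are equivalent to
\begin{equation}
R_k(a,b)=\pm\left[G(k,a)G(k,b)-G(k,k)G(a,b)\right],
\label{R}
\end{equation}
where the sign is constant and the \emph{effective metric} $G(F)$ is
Lorentzian, unique and smooth. Changing the sign of $L$ if necessary, we take
the upper sign. The Maxwell Lagrangian $\frac14\tr(FGFG)$ gives (\ref{R}) with
constant $G$.

For $D=4$ this is the usual notion. Indeed, if the real characteristic
covectors form one Lorentzian cone, the Hessian of $L$ is a multiple of the
corresponding Hodge operator plus an axion term \cite{FB,Dahl}, which is
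(\ref{R}).

\section{Variation of the effective metric\label{conformal}}

\subsection{General variation}

The dependence of $G$ on $F$ is restricted because the third derivative
$\partial_{k\wedge c}R_k(a,b)$ is symmetric in $a,b,c$. Fix a background and
allow complex covectors. If $G(k,k)=1$ and $a,b$ are orthogonal to $k$, then
(\ref{R}) gives
\begin{equation}
-\partial_{k\wedge c}R_k(a,b)=(\partial_{k\wedge c}G)(a,b)
+G(a,b)\,(\partial_{k\wedge c}G)(k,k).
\label{third}
\end{equation}
Take a complex frame with $G(e_i,e_j)=\delta_{ij}$ and put
\[
A_{ab|ic}=(\partial_{e_i\wedge e_c}G)(e_a,e_b).
\]
This is symmetric in the first pair of indices and antisymmetric in the second.
In the rest of this section different letters denote different indices, and
there is no summation. Four different indices exist because $D\geq4$. The
symmetry of (\ref{third}) gives
\begin{align}
A_{ab|ic}&=A_{ac|ib},\label{c1}\\
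A_{ac|ia}&=A_{aa|ic}+A_{ii|ic}.\label{c2}
\end{align}

By (\ref{c1}), $A_{ab|ic}$ is even under $b\leftrightarrow c$, while it is odd
under $i\leftrightarrow c$. The two transpositions are conjugate among the
permutations of $b,i,c$, so
\[
A_{ab|ic}=0.
\]
This holds in every orthonormal frame, and may therefore be differentiated
along rotations of the frame. A rotation in the $(a,b)$ plane gives
\begin{equation}
A_{aa|ic}=A_{bb|ic}\equiv-\tfrac12\theta_{ic},
\label{c3}
\end{equation}
which defines an antisymmetric array $\theta$. Applying the rotation
$\delta e_a=e_c$, $\delta e_c=-e_a$ to the first equality in (\ref{c3}), we get
\[
2A_{ac|ic}-A_{aa|ia}=-A_{bb|ia}.
\]
Let $\psi_{ic}=A_{ii|ic}$. Then $A_{aa|ia}=-\psi_{ai}$, and (\ref{c2}) with
$a\leftrightarrow c$ reads $A_{ac|ic}=\psi_{ia}-\frac12\theta_{ia}$. Hence
\[
2\psi_{ia}+\psi_{ai}=\tfrac32\theta_{ia}.
\]
Together with the same equation for $i\leftrightarrow a$, this gives
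$\psi=\frac32\theta$. In particular $A_{ii|ic}=A_{cc|ic}$ in every frame. A
rotation in the $(i,c)$ plane, which fixes $e_i\wedge e_c$, then gives
$A_{ic|ic}=0$. Up to the index symmetries, we have found every component:
\begin{equation}
A_{aa|ic}=-\tfrac12\theta_{ic},\quad
A_{ii|ic}=\tfrac32\theta_{ic},\quad
A_{ac|ic}=\theta_{ia},\quad
A_{ab|ic}=A_{ic|ic}=0 .
\label{table}
\end{equation}
These are the components of the matrix equation
\begin{equation}
\partial_fG=\mathcal A_\theta(f),\qquad
\mathcal A_\theta(f)\equiv\tfrac14\tr(\theta f)\,G-\theta fG-Gf\theta .
\label{dG}
\end{equation}
The linear map $\theta\mapsto\mathcal A_\theta$ is real, injective and smooth
in $G$. Thus $\theta(F)$ is a real and smooth antisymmetric tensor, independent
of the frame used to find it.

\subsection{Conformal metrics ($\theta=0$)}

Suppose that $G(F)$ is conformal to a fixed metric throughout $U$. Then
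$\partial_fG$ is proportional to $G$, and the third entry of (\ref{table})
gives $\theta=0$. By (\ref{dG}), $G$ is constant, so $L$ is the Maxwell
Lagrangian plus a null one. The full conformity result of \cite{MMP} therefore
holds without Lorentz invariance and for all $D\geq4$.

\section{Analysis of no-birefringence\label{biref}}

\subsection{Integrability conditions}

We now impose that mixed derivatives commute. Define a linear map $N$, with
antisymmetric values, by $\partial_f\theta=-\theta f\theta+N(f)$. With
$\tau=\tr(\theta f)$ and $\tau'=\tr(\theta f')$, differentiation of (\ref{dG})
gives
\begin{align*}
\partial_{f'}\partial_fG={}&\mathcal A_{N(f')}(f)
+\left[\tfrac1{16}\tau\tau'-\tfrac14\tr(\theta f\theta f')\right]G\\
&-\tfrac14\tau(\theta f'G+Gf'\theta)-\tfrac14\tau'(\theta fG+Gf\theta)\\
&+\theta(f\theta f'+f'\theta f)G+G(f\theta f'+f'\theta f)\theta
+\theta(fGf'+f'Gf)\theta .
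\end{align*}
Everything after the first term is symmetric in $f,f'$. Therefore
\begin{equation}
\mathcal A_{N(f')}(f)=\mathcal A_{N(f)}(f').
\label{N}
\end{equation}

In an orthonormal frame, write $e_I=e_i\wedge e_c$ for a pair $I=(i,c)$, and
let $n^J_I$ be the component $I$ of $N(e_J)$. Take $f=e_I$ and $f'=e_J$, where
$I$ and $J$ differ as sets. We evaluate the diagonal entries of (\ref{N}) with
(\ref{table}), first at an index that lies in $I$ but not in $J$, and then at
one that lies in $J$ but not in $I$:
\[
3n^J_I=-n^I_J,\qquad -n^J_I=3n^I_J .
\]
Thus $n^J_I=0$. For $I=(i,c)$ and $J=(i,a)$, the entry $(a,c)$ of (\ref{N})
gives $n^J_J=n^I_I$. So $N$ is a multiple of the identity in this frame, that
is,
\begin{equation}
\partial_f\theta=-\theta f\theta-\mu\,GfG
\label{dtheta}
\end{equation}
for a smooth real function $\mu(F)$.

Differentiating once more, we find
\begin{align*}
\partial_{f'}\partial_f\theta={}&
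-\left(\partial_{f'}\mu+\tfrac12\mu\tau'\right)GfG
+\theta(f\theta f'+f'\theta f)\theta+\mu\,G(f\theta f'+f'\theta f)G\\
&+\mu\,G(fGf'+f'Gf)\theta+\mu\,\theta(fGf'+f'Gf)G .
\end{align*}
Again the first term must be symmetric in $f,f'$. Taking them linearly
independent, we obtain
\begin{equation}
\partial_f\mu=-\tfrac12\mu\tr(\theta f).
\label{dmu}
\end{equation}
Equations (\ref{dG}), (\ref{dtheta}) and (\ref{dmu}) form a closed system.
Along any path in $U$ they are ordinary differential equations for
$(G,\theta,\mu)$ with polynomial right-hand sides.

\subsection{Integration}

A constant shift of $F$ does not affect the problem, so we may suppose
$0\in U$. We first construct a Lagrangian for arbitrary initial values
$(G_0,\theta_0,\beta)$ of $(G,\theta,\mu)$ at $F=0$.

Put $s=\sqrt\beta$, imaginary if $\beta<0$, and $M_0=\theta_0+sG_0$.
Transposition shows that $\det(1+FM_0)$ is even in $s$, so it is a real
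polynomial in $F$ and $\beta$. Let $\Omega$ be the connected component of $F=0$
in the set where it is positive. On $\Omega$ define
\begin{gather}
\rho=\sqrt{\det(1+FM_0)},\qquad M=M_0(1+FM_0)^{-1},\label{M}\\
K=(1+FM_0)^{-T}G_0(1+FM_0)^{-1}.\label{K}
\end{gather}
Multiplying $M+M^T$ by $(1+FM_0)^T$ on the left and by $1+FM_0$ on the right
gives $2sG_0$. Hence $M=\Theta+sK$ with $\Theta$ antisymmetric. For a vector
$v$ we have $(1+FM_0)^Tv=v+\theta_0y-sG_0y$, where $y=Fv$. Since
$y(v+\theta_0y)=0$,
\begin{equation}
K^{-1}(v,v)=G_0^{-1}(v+\theta_0y,\,v+\theta_0y)+\beta\,G_0(y,y),
\qquad y=Fv .
\label{ray}
\end{equation}
Thus $K$ is real. It is nondegenerate on the connected set $\Omega$, and
therefore Lorentzian there.

From (\ref{M}), $\partial_fM=-MfM$ and
$\partial_f\rho=\frac12\rho\tr(\Theta f)$. The symmetric and antisymmetric
parts of the first equation are
\[
\partial_fK=-\Theta fK-Kf\Theta,\qquad
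\partial_f\Theta=-\Theta f\Theta-\beta KfK ,
\]
where the case $s=0$ follows by continuity. Consequently
\begin{equation}
G=\sqrt\rho\,K,\qquad\theta=\Theta,\qquad\mu=\beta/\rho
\label{sol}
\end{equation}
solves (\ref{dG}), (\ref{dtheta}) and (\ref{dmu}) with the given initial
values.

To find the Lagrangian, note that $1+(F+tf)M_0=(1+tfM)(1+FM_0)$. For
$f=k\wedge a$ the determinant of $1+tfM$ reduces to a $2\times2$ determinant,
equal to $[1+tM(a,k)][1-tM(k,a)]+t^2M(k,k)M(a,a)$. Therefore
\begin{equation}
\frac{\det\bigl(1+(F+t\,k\wedge a)M_0\bigr)}{\rho^2}
=[1-t\,\Theta(k,a)]^2+\beta t^2\left[K(k,k)K(a,a)-K(k,a)^2\right].
\label{line}
\end{equation}
Taking the square root and expanding to second order in $t$, we get
\begin{equation}
\partial_{k\wedge a}^2\,\rho=\beta\rho\left[K(k,k)K(a,a)-K(k,a)^2\right].
\label{hess}
\end{equation}

Let $\omega(F)$ be the polynomial with $\omega^2=\det(1+F\theta_0)$ and
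$\omega(0)=1$. Up to sign it is the Pfaffian of
$\left(\begin{smallmatrix}\theta_0&1\\-1&F\end{smallmatrix}\right)$, and the
first root in (\ref{main}) is meant in this sense. By (\ref{hess}) with
$\beta=0$, it is a null Lagrangian. It follows that
\begin{equation}
L_*=\frac{\omega-\rho}{\beta}
\label{Lstar}
\end{equation}
satisfies (\ref{R}) with $G=\sqrt\rho\,K$. Where $\omega>0$, this expression is
smooth in $(F,\beta)$ through $\beta=0$. The same conclusion therefore holds
for its limit,
\begin{equation}
L_*\big|_{\beta=0}=\tfrac14\,\omega\,\tr(\hat FG_0\hat FG_0),\qquad
\hat F=(1+F\theta_0)^{-1}F .
\label{L0}
\end{equation}

Now let $L$ be any Lagrangian without birefringence, and take for
$(G_0,\theta_0,\beta)$ its own initial values. Follow a smooth path in $U$ that
starts at $0$. By uniqueness for ordinary differential equations, the functions
$(G,\theta,\mu)$ of $L$ are given by (\ref{sol}) as long as the path stays in
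$\Omega$. At a first exit point $\rho$ would tend to zero. This is impossible,
because $d\log\rho=\frac12\tr(\theta\,dF)$ and $\theta$ is bounded along the
path. Hence $U\subset\Omega$, and $L$ and $L_*$ have the same $R$ on $U$.

\subsection{Summary of the Lagrangians without birefringence}

We have proved our main result.

\medskip\noindent
\emph{Let $D\geq4$, and let $L$ be smooth on a connected open set $U\ni0$. Then
$L$ has no birefringence if and only if, up to a sign and a null Lagrangian, it
is given by (\ref{main}), or by (\ref{L0}) when $\beta=0$, with
$U\subset\Omega$. The Lorentzian metric $G_0$, the antisymmetric matrix
$\theta_0$ and the real number $\beta$ are uniquely determined by $L$, and all
their values occur.}
\medskip

There are $D^2+1$ parameters, and $\Omega$ is the largest connected domain of
the theory. The metric $G_0$ fixes the linear approximation at $F=0$. Once it
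is chosen, $D(D-1)/2+1$ parameters remain.

In four dimensions these seven parameters can be displayed in vector notation.
Take $G_0=\mathrm{diag}(-1,1,1,1)$. An antisymmetric $4\times4$ matrix $X$ with
Levi-Civita dual $\tilde X$ has $X^{-1}=-\tilde X/\Pf X$. Applied to
$\hat F=(F^{-1}+\theta_0)^{-1}$, this gives $\omega\hat F=F-P\tilde\theta_0$
and $\Pf\hat F=P/\omega$, where $P=\Pf F$. If $\mathbf e$ and $\mathbf b$ are
the electric and magnetic parts of $-\tilde\theta_0$, then
\begin{gather*}
L=\frac1\beta\left[\omega-\sqrt{\omega^2
-\beta\left(|\mathbf E+P\mathbf e|^2-|\mathbf B+P\mathbf b|^2\right)
-\beta^2P^2}\,\right],\\
\omega=1+\mathbf e\cdot\mathbf B+\mathbf b\cdot\mathbf E
+(\mathbf e\cdot\mathbf b)P .
\end{gather*}
The family found in \cite{MMP} is the case $\mathbf e=\mathbf b=0$.

As a check, set $\beta=0$ and $\mathbf b=0$, so that
$L=(|\mathbf E+P\mathbf e|^2-\mathbf B^2)/2\omega$. Take a magnetic background
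with $\mathbf B$ and $\mathbf e$ along the third axis. The permittivity is
$\mathrm{diag}(\omega^{-1},\omega^{-1},\omega)$ and the permeability is
$\omega^2$ times the same matrix. Both polarizations cross the field with speed
$1/(1+\mathbf e\cdot\mathbf B)$, which agrees to first order with \cite{GJPP}.

\subsection{Lorentz invariant Lagrangians}

Suppose now that $L$ is invariant, up to null terms, under the infinitesimal
Lorentz transformations of a metric $\eta$. We do not assume $0\in U$, so $F$
must be replaced by $F-F_0$ in (\ref{M}) and (\ref{K}), for some $F_0\in U$.

The quantities $G$, $\theta$ and $\mu$ are determined by $R$, so they are
Lorentz covariant. The same is true of $M=\theta+\sqrt\mu\,G$. By (\ref{M}),
the image of $M$ does not depend on $F$, and it is therefore an invariant
subspace of $\mathbb C^D$. The vector representation is irreducible, so $M$ is
either zero or invertible. If $M=0$, then $G$ is constant and the theory is
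Maxwell's. If $M$ is invertible, then $M^{-1}-F=M_0^{-1}-F_0$ is constant and
covariant, so
\[
M^{-1}=c\eta+F,\qquad\rho^2\propto\det(c\eta+F).
\]

For $\beta\neq0$ the symmetric part of $M$ is not zero, so $c\neq0$. If
$\beta>0$ then $c$ is real. If $\beta<0$ then $\bar M=-M^T$, and $c$ is
imaginary. In both cases (\ref{Lstar}) gives, up to null terms,
\begin{equation}
L\propto\sqrt{|\det(\eta+F/c)|},\qquad c^2\in\mathbb R\setminus\{0\}.
\label{BIinv}
\end{equation}

For $\beta=0$ the matrix $M$ is antisymmetric, so $c=0$, $D$ is even and
$\rho\propto\Pf F$. By (\ref{K}), $F^TKF$ is constant. Being covariant, it is
proportional to $\eta$. Now apply (\ref{hess}) to
\[
\sqrt{\det(c\eta+F)}=|\Pf F|\left[1-\tfrac14c^2
\tr(F^{-1}\eta F^{-1}\eta)+O(c^4)\right],
\]
for which the symmetric part of $(c\eta+F)^{-1}$ is
$cF^{-T}\eta F^{-1}+O(c^2)$. The terms of order $c^2$ show that the required
$R$ is produced by
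\begin{equation}
L\propto\Pf F\;\tr(F^{-1}\eta F^{-1}\eta).
\label{Plinv}
\end{equation}

\emph{Hence, up to null terms, the Lorentz invariant Lagrangians without
birefringence are Maxwell's, those in (\ref{BIinv}) and, in even dimensions
only, (\ref{Plinv}).} For $D=4$ the two signs of the determinant in
(\ref{BIinv}) give Born--Infeld and reverse Born--Infeld, and (\ref{Plinv}) is
$S/P$, in agreement with \cite{RT}. The expression (\ref{Plinv}) also occurs in
the zero-slope limit of \cite{SW}. The argument shows, in addition, that the
theories with $0<\operatorname{rank}M_0<D$ are not Lorentz invariant for any
metric and any shift of $F$.

\section{Causal structure\label{causal}}

Consider a theory (\ref{main}) on its whole domain $\Omega$. We say that it has
a \emph{limiting speed} if there is a nonempty open set $\mathcal C$ of
covectors that are timelike for $G(F)$ for all $F\in\Omega$. This holds if, in
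some linear coordinates, $dt$ is always timelike and the ray velocities are
bounded independently of $F$. In particular, it holds if all the light cones
lie inside one fixed Lorentzian cone. The whole domain must be used, since near
a single background the condition is automatic.

In this section $\langle\cdot,\cdot\rangle$ denotes $G_0$ on covectors and
$G_0^{-1}$ on vectors. Unless another metric is named, spacelike, null and
timelike refer to this product. Fix $k\in\mathcal C$. Then the form (\ref{ray})
is positive definite on $\ker k$ for every $F\in\Omega$.

We first derive an inequality. Let $y$ be a spacelike covector and $x$ a vector
such that
\begin{equation}
y(x)=0,\qquad k(x-\theta_0y)=0 .
\label{adm}
\end{equation}
If $\beta=0$, suppose also that $k(x)\neq0$. We claim that
\begin{equation}
\langle x,x\rangle+\beta\langle y,y\rangle\geq0 .
\label{test}
\end{equation}
The vector $v=x-\theta_0y$ lies in $\ker k\cap\ker y$. This space has positive
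dimension, so by continuity we may assume $v\neq0$. It is enough to find a
covector $z$ with $z(v)=1$ and $F=y\wedge z\in\Omega$. For then $Fv=y$, and
(\ref{ray}) is the left side of (\ref{test}).

If $\beta\neq0$, consider the Lorentzian space of covectors orthogonal to $y$.
They do not all annihilate $v$, since otherwise $v$ would be proportional to
$G_0y$, contradicting $y(v)=0$. The spacelike and the timelike ones form
nonempty open subsets, so we can choose $z$ orthogonal to $y$ with $z(v)=1$ and
$\beta\langle z,z\rangle>0$. If $\beta=0$, then $k(\theta_0y)\neq0=k(v)$. The
vectors $v$ and $\theta_0y$ are thus independent, and we can choose $z(v)=1$
and $z(\theta_0y)=0$. In both cases (\ref{line}), taken at $F=0$, shows that
$\det(1+t(y\wedge z)M_0)>0$ for all real $t$. Hence $y\wedge z\in\Omega$, and
(\ref{test}) is proved.

Put $w=\theta_0k$. Then $k(\theta_0y)=-y(w)$. Since $k$ is timelike and
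$k(w)=0$, the vector $w$ is spacelike or zero. If $w\neq0$, the pair
\[
x=G_0k,\qquad y=-\frac{\langle k,k\rangle}{\langle w,w\rangle}\,G_0^{-1}w
\]
satisfies (\ref{adm}) and $k(x)\neq0$. Multiplying (\ref{test}) by the negative
number $\langle w,w\rangle/\langle k,k\rangle$, we obtain
\begin{equation}
\langle\theta_0k,\theta_0k\rangle+\beta\langle k,k\rangle\leq0 .
\label{key}
\end{equation}
For $\beta\geq0$ this is also true when $w=0$. We now separate the cases.

\subsection{$\beta<0$}

Take $x=0$ and a spacelike $y$ with $y(w)=0$. Such a $y$ exists, because a
spacelike hyperplane has dimension $D-1>1$. Then (\ref{adm}) holds and
(\ref{test}) fails. There is no limiting speed.

\subsection{$\beta=0$}

Since $\theta_0k$ is spacelike or zero, (\ref{key}) gives $\theta_0k=0$ on the
open set $\mathcal C$. Hence $\theta_0=0$ and the theory is Maxwell's, which
does have a limiting speed.

\subsection{$\beta>0$}

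Take $s>0$. The left side of (\ref{key}) equals $\langle M_0k,M_0k\rangle$. If
this quadratic form vanished identically, the image of $M_0$ would be totally
null, and so of dimension at most one. But $M_0(y,y)=s\langle y,y\rangle$, so
$M_0$ is injective on a spacelike hyperplane. The form therefore cannot vanish
on the open set $\mathcal C$, and (\ref{key}) is strict for some
$k\in\mathcal C$.

For this $k$ and $0\leq t\leq1$, the vector $(t\theta_0+sG_0)k$ has square
$t^2\langle w,w\rangle+\beta\langle k,k\rangle<0$. Suppose that
$y^T(t\theta_0+sG_0)=0$ with $y\neq0$. Then $y$ is null and annihilates a
timelike vector, which is impossible. So $\det(t\theta_0+sG_0)$ does not vanish
on $[0,1]$, and $\det M_0$ is negative, like $\det G_0$.

Write $M_0^{-1}=g+b$, with $g$ symmetric and $b$ antisymmetric. The metric
$g=sM_0^{-T}G_0M_0^{-1}$ is Lorentzian. Since $\rho^2=\det M_0\det(g+b+F)$, we
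have, up to a null term,
\begin{equation}
L=-C\sqrt{-\det(g+b+F)},\qquad C=\beta^{-1}\sqrt{-\det M_0}>0 .
\label{BIg}
\end{equation}

Conversely, (\ref{BIg}) has a limiting speed, as is known \cite{GH}. If $k$ is
timelike for $g$, Cramer's rule in coordinates with $k=dx^0$ gives
\[
sK(k,k)=(g+b+F)^{-1}(k,k)
=\frac{\det\left[(g+b+F)|_{\ker k}\right]}{\det(g+b+F)}<0,
\]
because the matrix in the numerator has a positive definite symmetric part.

\subsection{Summary of the Lagrangians with a limiting speed}

The three cases give our second result.

\medskip\noindent
\emph{In any dimension $D\geq4$, a Lagrangian without birefringence, taken on
its largest connected domain, has a limiting speed if and only if it is, up to
a sign and a null Lagrangian, the Maxwell Lagrangian of a constant Lorentzian
metric $g$ or the Born--Infeld Lagrangian (\ref{BIg}).}
\medskip

The constant two-form $b$ is removed by a shift of $F$. The field equations are
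then invariant under the Lorentz group of $g$, although no metric was assumed
at the start.

\section{Final Remarks\label{final}}

The absence of birefringence is a strong condition even when no symmetry is
imposed. It reduces an arbitrary function of $D(D-1)/2$ variables to $D^2+1$
constants, which are fixed by the derivatives of $L$ up to fourth order at one
background. In particular, the first-order property of noncommutative
electrodynamics found in \cite{GJPP,Cai} is exact for the Lagrangian
(\ref{L0}). Its parameter $\theta_0$ is the only way in which the nonlinear
terms of the field equations can break the Lorentz invariance of the linear
ones without splitting the light cone.

Our hypotheses leave out degenerate cones, such as those of the three limits
studied in \cite{MRT}. They also leave out constitutive laws that do not come
from a Lagrangian, dependence on derivatives of $F$, and theories with several
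gauge fields. We have not treated the birefringent case, considered in
\cite{MMP}, in which only one of the cones is fixed.

\appendix

\section{Appendix: Existence of the effective metric}

The form (\ref{R}) has rank one for $G$-null $k$ and rank $D-1$ for all other
$k\neq0$, so it implies (i) and (ii). For the converse, fix $F$ and regard $R$
as a symmetric $D\times D$ matrix of quadratic forms in $k$, with $Rk=0$.

By (i), the $2\times2$ minors of $R$ vanish on the real null cone of $Q$. They
are therefore multiples of $q=Q(k,k)$. Indeed, in an orthonormal frame the
remainder on division by $q$ has degree at most one in $k_0$ and vanishes at
$k_0=\pm|\mathbf k|$. So $R$ has rank at most one over the graded domain
$\mathcal R=\mathbb R[k]/(q)$. It is not zero there, since $R=qY$ with constant
$Y$ and $Rk=0$ would give $R=0$, contrary to (ii).

The ring $\mathcal R$ has unique factorization. We use Nagata's criterion
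\cite{Mats}: a Noetherian domain has unique factorization if it has this
property after one prime element is inverted. Write
$q=-uu'+k_2^2+\dots+k_{D-1}^2$. The element $u$ is prime in $\mathcal R$,
because a sum of the squares of two or more variables is irreducible over
$\mathbb R$. Inverting it gives $\mathbb R[u,u^{-1},k_2,\dots,k_{D-1}]$, which
has unique factorization.

Divide a nonzero column of $R$ by the greatest common divisor of its entries,
and call the result $v$. Since the entries of $v$ have no common factor, every
column is a multiple of $v$ by an element of $\mathcal R$. By symmetry, and for
the same reason, $R=c\,vv^T$ with $0\neq c\in\mathcal R$. Divisors of
homogeneous elements in a graded domain are homogeneous, so
$\deg c+2\deg v=2$. Moreover, $Rk=0$ implies $k^Tv=0$ in $\mathcal R$, which
excludes a constant $v$. Hence $c$ is a real number and $v=Zk$ for a constant
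matrix $Z$. As polynomial identities,
\[
R=c\,(Zk)(Zk)^T+qY,\qquad k^TZk=mq ,
\]
where $m$ is a number and $Y$ a constant symmetric matrix. Now $Rk=0$ gives
$Y=-cmZ$. If $m=0$, then $R$ has rank at most one for every $k$, contrary to
(ii). So $m\neq0$, the matrix $Z$ is symmetric, and $Z=mQ$. This is (\ref{R})
with $G=|c|^{1/2}|m|\,Q$ and with the sign of $c$.

It remains to see that $G$ is unique and smooth. By (\ref{R}), a covector $k$
is timelike exactly when $R_k$ is definite modulo $k$, and the sign in
(\ref{R}) is the sign of this definite form. Definiteness persists under small
changes of $F$, so the sign is constant on $U$. The adjugate of the matrix
(\ref{R}) is
\[
\pm\det G\;G(k,k)^{D-2}\,kk^T,
\]
as one checks in an orthogonal basis containing $k$. Thus, for timelike $k$,
the number $|\det G|^{1/(D-2)}G(k,k)$ is determined by $R$ and is smooth in
$F$. A quadratic form is determined linearly by its values on finitely many
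suitable timelike covectors. Therefore $\bar G=|\det G|^{1/(D-2)}G$ is unique
and smooth, and so is $G=|\det\bar G|^{-1/(2D-2)}\bar G$.

\end{document}
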